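\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{propositionB}{Proposition B}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}

\def\C{\mathbb C}
\def\Q{\mathbb Q}
\def\Z{\mathbb Z}
\def\pp{{\mathbb P}(\C_p)}

\begin{document}

\title{A short construction of wild recurrent critical points.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
J.~Rivera-Letelier proved that a Misiurewicz bifurcation, in a family of rational maps defined over a finite extension of $\Q_p$, gives rise to maps with algebraic coefficients and a non-periodic recurrent critical point.
We give a short proof of this theorem, with the same control on the field of definition.
The cascade of bifurcations of the original proof is replaced by one explicit recursion on inverse branches.
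No linearization and no transversality estimates are needed.
\end{abstract}

\maketitle

\section{Introduction.}
Let $p$ be a prime.
This paper is about the critical orbits of a rational map acting on the projective line $\pp$ over the complete algebraically closed field $\C_p$, when the coefficients of the map are algebraic over $\Q_p$.

\subsection{Wandering domains.}
By Sullivan's theorem, the Fatou set of a complex rational map has no wandering component~\cite{Su}.
Over $\C_p$ there are counterexamples with transcendental coefficients~\cite{Be2}.
For algebraic coefficients, Benedetto proved the analogue of Sullivan's theorem provided that no critical point is at once wild, recurrent and non-periodic~\cite{Be1}.
Here {\it wild} means that $p$ divides the local degree, and {\it recurrent} means that the forward orbit returns to every neighborhood of the point.
The same hypothesis appears in later work on Julia sets over local fields~\cite{FLNW}.

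\subsection{Wild recurrent critical points.}
Rivera-Letelier showed that this hypothesis can fail.
Our purpose is to give a simpler proof of his theorem~\cite[Theorem~A]{R}.

\begin{theoremA}
Let $(R, c)$ be a one parameter family of rational maps with marked critical point, defined over a finite extension of $\Q_p$, with a Misiurewicz bifurcation at $t_0$.
Then there are parameters $t$ arbitrarily close to $t_0$ such that the coefficients of $R_t$ are algebraic over $\Q_p$ and the critical point $c_t$ is recurrent and not periodic.
\end{theoremA}

Roughly speaking, the hypothesis is that the critical point lands on a repelling fixed point at $t_0$, and that this relation does not persist.
The definition, which is that of~\cite{R}, is recalled in Section~\ref{s:Misiurewicz}.
There we also recover the criterion of~\cite{R} for $t$ to lie in a prescribed field, and the resulting wild examples with coefficients in $\Q_p$.

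\subsection{Comparison with the original proof.}
The difficulty is to stay in one finite extension $K$ of $\Q_p$.
If $d$ is the local degree with which the critical point lands on the fixed point, then each new close return of the critical orbit requires a $d$-th root, and infinitely many returns are needed.

In~\cite{R}, which contains the only proof we know of, the parameter is the limit of a sequence of Misiurewicz bifurcations.
Each is obtained from the previous one by choosing two new large time scales.
One then proves that the new bifurcation is transversal, by estimating parameter derivatives along the critical orbit, and that an invariant defined by linearization is still a $d$-th power in $K$.

We choose all constants once and construct no further Misiurewicz bifurcation.
We keep track of a single inverse branch $\Phi$, defined on a fixed ball, whose image contains the critical value and whose derivative is a $d$-th power.
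Taking a $d$-th root gives an inverse branch $\varphi$ that passes near the critical point, and the whole construction is the recursion
$$
\Phi \longmapsto \Phi \circ \underbrace{\varphi \circ \cdots \circ \varphi}_{d \text{ times}}.
$$
Parameters are labeled by the point that $\Phi$ sends to the critical value.
The new parameters then come from the contraction principle, which takes the place of transversality.

\subsection{Remarks.}
The idea of repeating an excursion $d$ times, to make its derivative a $d$-th power, is Rivera-Letelier's~\cite[\S 6, parts~D and~G]{R}.
Our admissibility condition and Lemma~\ref{l:preimages} are variants of his, and the example in \S\ref{s:example} is his.
The axioms for Misiurewicz bifurcations go back to McMullen~\cite{Mc}, and our nested sets of parameters are in the spirit of Lyubich's parapuzzle~\cite{Ly}.
The lemmas of Section~\ref{s:holomorphic} are standard.

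The only results used without proof are the textbook facts listed in Section~\ref{s:preliminaries}.
The density of transversal bifurcations, an intermediate result of~\cite{R}, is neither used nor reproved.

\section{Preliminaries.}\label{s:preliminaries}
Throughout, $K \subset \C_p$ is a finite extension of $\Q_p$, and $(K^*)^k$ is the group of its non-zero $k$-th powers.
A {\it closed ball} is a set $\{ z \in \C_p \mid |z - z_0| \le r \}$ with $r \in |\C_p^*|$.
A function on a product of balls is {\it holomorphic} if it is the sum of one power series converging on the whole product.
It is {\it defined over $K$} if the center and the coefficients of the series can be taken in $K$; it then takes values in $K$ at points with coordinates in $K$.

We use the following facts.
See~\cite[\S\S 5.1, 5.2]{BGR} for the first two and~\cite[Part~II, Chapter~II]{Se} for the third.

\begin{enumerate}
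\item[(H1)] {\it Maximum principle.}
On a product of closed balls, the holomorphic functions defined over $K$ are stable under sums, products, derivatives, compositions and uniform limits.
If $f(z) = \sum f_j (z - z_0)^j$ is holomorphic on a closed ball of radius $r$, then $\sup |f| = \max |f_j| r^j$.
Hence $r^{-1} \sup |f|$ is a Lipschitz constant for $f$ and a bound for $|f'|$.

\item[(H2)] {\it Weierstrass preparation.}
If this function $f$ is defined over $K$ and is not identically zero, then its zeros are finite in number and algebraic over $K$.
If $f$ has no zeros, then $|f_j| r^j < |f_0|$ for all $j \ge 1$.
In that case $|f|$ is constant and $1/f$ is holomorphic, and defined over $K$ if $f$ is.

\item[(H3)] {\it Inverse function theorem.}
If $f(t, z)$ is holomorphic and defined over $K$ near a point of $K^2$ where $\partial_z f \neq 0$, then $(t, z) \mapsto (t, f(t, z))$ has a local inverse there that is holomorphic and defined over $K$.
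\end{enumerate}

Applying (H3) to $z^k$, we see that a holomorphic function defined over $K$, whose value at a point with coordinates in $K$ lies in $(K^*)^k$, has near that point a holomorphic $k$-th root defined over $K$.

\section{Holomorphic functions.}\label{s:holomorphic}
Given $\delta \in |\Q_p^*|$ with $\delta < 1$, put
$$
U = \{ z \in \C_p \mid |z| \le \delta^{-1} \}
\quad \text{and} \quad
V = \{ z \in \C_p \mid |z - 1| \le \delta \}.
$$
For $z, z' \in \C_p^*$ write $z \approx z'$ if $z/z' \in V$.
Since $V$ is a subgroup of $\C_p^*$, this is an equivalence relation compatible with products.

\begin{lemma}[Roots]\label{l:roots}
Let $k \ge 1$ be an integer with $\delta \le |p^2 k|$.
Then there is a holomorphic $k$-th root $z \mapsto z^{1/k}$ on $V$, defined over $\Q_p$.
\end{lemma}

\begin{proof}
We have $\left| \binom{1/k}{j} \right| \le |k^j j!|^{-1} \le |pk|^{-j}$.
So on $V$ the $j$-th term of the binomial series $\sum \binom{1/k}{j} (z - 1)^j$ has norm at most $|p|^j$.
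\end{proof}

\begin{lemma}[Distortion]\label{l:distortion}
Let $f$ be holomorphic and injective on $U$, with $f'(0) \neq 0$.
Then for distinct points $z, z'$ of norm at most $1$,
$$
f(z) - f(z') \approx f'(0) (z - z')
\quad \text{and} \quad
f'(z) \approx f'(0).
$$
\end{lemma}

\begin{proof}
Write $f(z) = \sum f_j z^j$.
The function $(f(z) - f(0))/z$ has no zeros in $U$, so (H2) gives $|f_j| \le \delta |f_1|$ for all $j \ge 2$.
Both assertions follow term by term.
\end{proof}

\begin{lemma}[Fixed points]\label{l:fixed}
Let $X$ be a closed ball of radius $r$ centered at $z_0 \in K$.
Let $f$ be holomorphic on $X \times V$ and defined over $K$, with $\sup |f - z_0| < r$.
Then there is a holomorphic function $\sigma : V \to X$, defined over $K$, such that $\sigma(x) = f(\sigma(x), x)$ for all $x \in V$.
\end{lemma}

\begin{proof}
By (H1), the holomorphic functions $V \to X$ defined over $K$ form a complete space for the uniform distance, and $\sigma \mapsto f(\sigma(\cdot), \cdot)$ maps this space to itself with Lipschitz constant $r^{-1} \sup |f - z_0| < 1$.
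\end{proof}

\section{Dynamics of rational maps.}
We write $R^n$ for the $n$-th iterate of a map $R$.
A fixed point is {\it repelling} if the derivative there has norm greater than~$1$.

\subsection{Unramified preimages.}
We call $b$ an {\it unramified preimage} of $c$ under a rational map $R$ if some iterate $R^n$, $n \ge 1$, sends $b$ to $c$ with local degree~$1$.

\begin{lemma}\label{l:preimages}
Let $a$ be a repelling fixed point of $R$, and let $c$ be a point with finite forward orbit and infinitely many unramified preimages.
Then every neighborhood of $a$ contains an unramified preimage of $c$.
\end{lemma}

\begin{proof}
Assume $a = 0$ and let $D = \{ |z| \le r \}$.
We first recall why $\bigcup_{k \ge 0} R^k(D)$ omits at most one point of $\pp$, a fact due to Hsia~\cite{Hs}.
If it omitted two, a M\"obius transformation $M$ would send them to $0$ and $\infty$.
Then $M \circ R^k$ would have neither zeros nor poles in $D$, and (H2) would give $|M'(0)| \, |R'(0)|^k r < |M(0)|$ for all $k$.
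This contradicts $|R'(0)| > 1$.

A critical orbit that contains an iterated preimage of $c$ is finite.
So only finitely many iterated preimages of $c$ lie on forward orbits of critical points.
Hence some unramified preimage of $c$ lies on no such orbit and has the form $R^k(b)$ with $b \in D$.
None of $b, \ldots, R^k(b)$ is critical, so $b$ is an unramified preimage of $c$.
\end{proof}

\subsection{One parameter families.}
A {\it one parameter family of rational maps} is a family $R_t = P_t / Q_t$ of constant degree, where $t$ ranges over a ball $B$ and the polynomials $P_t$, $Q_t$ are coprime for each $t$, with coefficients holomorphic on $B$.
A {\it marked critical point} is a critical point $c_t$ of $R_t$ with homogeneous coordinates holomorphic on $B$.
The pair $(R, c)$ is {\it defined over $K$} if all these functions are.
Then $(t, z) \mapsto R_t^n(z)$ is holomorphic and defined over $K$ near each point of $(B \cap K) \times K$ where it is finite.

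\section{Misiurewicz bifurcations.}\label{s:Misiurewicz}
As in~\cite{R}, the pair $(R, c)$ has a {\it Misiurewicz bifurcation} at $t_0$ if there are integers $\ell \ge 1$ and $d \ge 2$ with the following properties.
\begin{enumerate}
\item[(M1)] The point $R_{t_0}^\ell(c_{t_0})$ is fixed and repelling for $R_{t_0}$.
\item[(M2)] The point $c_{t_0}$ has infinitely many unramified preimages under $R_{t_0}$.
\item[(M3)] For at least one $t$, the map $R_t$ does not fix $R_t^\ell(c_t)$.
\item[(M4)] For all $t$ near $t_0$, the local degree of $R_t^\ell$ at $c_t$ equals $d$.
\end{enumerate}

Suppose that $(R, c)$ is defined over $K$.
The determinant of the homogeneous coordinates of $R_t^\ell(c_t)$ and $R_t^{\ell + 1}(c_t)$ is holomorphic on $B$ and defined over $K$.
By (M1), (M3) and (H2), the parameter $t_0$ is an isolated zero of this function and is algebraic over $K$.
So, after enlarging $K$ and translating the parameter, we may assume that $t_0 = 0$.

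\subsection{Admissible bifurcations.}
Choose a coordinate over $K$ in which $c_0$ and $a_0 = R_0^\ell(c_0)$ are finite, and put $\lambda = R_0'(a_0)$.
By (H3) applied to $R_t(z) - z$, the point $a_0$ continues to a fixed point $a_t$ of $R_t$, holomorphic in $t$ and defined over $K$.
Since $R_t^\ell(c_t) \neq a_t$ for small $t \neq 0$, there are $e \ge 1$ and $\rho, \rho' \in K^*$ with
$$
R_0^\ell(z) - a_0 = \rho (z - c_0)^d + \ldots
\quad \text{and} \quad
R_t^\ell(c_t) - a_t = \rho' t^e + \ldots
$$
From now on, $U$, $V$ and $\approx$ are taken with $\delta = |p^2 de|$.

\begin{definition}
The bifurcation is {\it $K$-admissible} if every neighborhood of $a_0$ contains an unramified preimage $b \in K$ of $c_0$ under $R_0$ such that
\begin{equation}\label{e:admissible}
- (b - a_0)/\rho \in (K^*)^d
\quad \text{and} \quad
(b - a_0)/\rho' \in (K^*)^e.
\end{equation}
\end{definition}

\subsection{Reduction to the admissible case.}
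The following proposition is proved in Section~\ref{s:proof}.

\begin{propositionB}
Let $(R, c)$ be defined over $K$, with a $K$-admissible Misiurewicz bifurcation at $0$.
Then every neighborhood of $0$ contains a parameter $t \in K$ for which $c_t$ is recurrent and has an infinite forward orbit under $R_t$.
\end{propositionB}

\begin{proof}[Proof of Theorem~A]
It is enough to make the bifurcation admissible by a finite extension of $K$.
Assume $a_0 = 0$ and let $g$ be the local inverse of $R_0$ fixing $0$.
On a small ball $D$ around $0$ we have $|g(z)| = |z/\lambda|$ and, for $z \neq 0$, $g^{de}(z) \approx \lambda^{-de} z$.
By Lemma~\ref{l:preimages}, $D$ contains an unramified preimage $b$ of $c_0$.
It is algebraic over $K$, and it is non-zero because the fixed point $0$ is not critical.
Enlarge $K$ so that it contains $b$ and~\eqref{e:admissible} holds.

The points $b_j = g^{jde}(b)$ are unramified preimages of $c_0$ in $K$ tending to $0$.
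By Lemma~\ref{l:roots} each quotient $b_{j + 1}/b_j$ lies in $(K^*)^{de}$, so every $b_j$ satisfies~\eqref{e:admissible}.
\end{proof}

\begin{remark}
Proposition~B contains~\cite[Corollary~2]{R}.
The hypothesis there provides unramified preimages $z_{-i} \in K$ of $c_0$ such that $\lambda^i (z_{-i} - a_0)$ tends to a limit $\zeta$, with $-\lambda^{m_0} \zeta/\rho \in (K^*)^d$ and $\lambda^{m_0} \zeta/\rho' \in (K^*)^e$ for some integer $m_0$.
By Lemma~\ref{l:roots}, the point $b = z_{-i}$ satisfies~\eqref{e:admissible} for all large $i \equiv -m_0 \pmod{de}$.
\end{remark}

\subsection{Examples over $\Q_p$.}\label{s:example}
For $d \ge 2$, take the family of~\cite{R},
$$
R_t(z) = t - p^{-d} z (z - 1)^d, \qquad c_t = 1.
$$
Since $R_t(1) = t$, properties (M1), (M3) and (M4) hold at $t_0 = 0$ with $\ell = 1$, $a_0 = 0$, $\lambda = \pm p^{-d}$ and $\rho = -p^{-d}$.
Since $a_t = t/(1 - \lambda) + \ldots$, we have $e = 1$.

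Put $b_0 = 1$, and let $b_i$ be the fixed point of the contraction
$$
z \mapsto - b_{i - 1} \left( p/(z - 1) \right)^d
$$
of $p\Z_p$.
Then $R_0(b_i) = b_{i - 1}$ and $|b_i| = |p|^{di}$.
As $R_0'$ has no zero in $p\Z_p$, the $b_i$ with $i \ge 1$ are unramified preimages of $1$, which gives (M2).
For even $i$, both $b_i$ and $-b_i/\rho = p^d b_i$ lie in $(\Q_p^*)^d$, so the bifurcation is $\Q_p$-admissible.
Thus $1$ is recurrent and non-periodic for some $t \in \Q_p$, as small as we wish.
This critical point is wild when $p$ divides $d$.

\section{Proof of Proposition~B.}\label{s:proof}
All the holomorphic functions in this section are defined over $K$.
In part~A we choose coordinates and constants.
Part~B starts the recursion, part~C is the recursive step, and in part~D we pass to the limit.

\medskip
\noindent
{\bf A.}
Conjugating by $z \mapsto z - a_t$, we assume $a_t = 0$.
Let $g_t$ be the local inverse of $R_t$ fixing $0$.
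Near $(0, 0)$ it is holomorphic in $(t, z)$ and satisfies $|g_t(z)| = |z/\lambda|$.
Take $b$ as in~\eqref{e:admissible} and conjugate by $z \mapsto z/b$.
If $b$ was taken small enough, these properties of $g_t$ now hold for all $z \in U$ and all small $t$.
Moreover, some iterate $R_0^n$ sends $1$ to $c_0$ with local degree $1$.
The conjugacy replaces $\rho$ and $\rho'$ by $\rho b^{d - 1}$ and $\rho'/b$, so now
$$
-\rho \in (K^*)^d
\quad \text{and} \quad
\rho' \in (K^*)^e.
$$

It follows that $R_t^\ell(c_t)$ is the $e$-th power of a holomorphic function with a simple zero at $t = 0$.
We take this function as the new parameter, so that $R_t^\ell(c_t) = t^e$.
By (M4), the quotient $(t^e - R_t^\ell(z))/(z - c_t)^d$ is holomorphic near $(0, c_0)$.
Its value there is $-\rho$, so it has a holomorphic $d$-th root $u_t(z)$.
Let $\psi_t$ be the local inverse of $z \mapsto (z - c_t) u_t(z)$.
It is injective, and
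\begin{equation}\label{e:normal}
\psi_t(0) = c_t,
\qquad
R_t^\ell(\psi_t(w)) = t^e - w^d.
\end{equation}
Composing $\psi_t$ with the local inverse of $R_t^n$ that takes values near $1$, we obtain a function $H_t$ with $H_0(0) = 1$ and
\begin{equation}\label{e:H}
R_t^n(H_t(w)) = \psi_t(w),
\qquad
|H_t(w) - 1| \le |p| \delta.
\end{equation}
Fix a closed ball $T = \{ |z| \le r \}$, as small as we wish, such that $g$ is as above on $T \times U$, and $\psi$ and $H$ are holomorphic and as above on $T \times T$.

Finally, fix a positive multiple $m$ of $de$ with $|\lambda|^{-m} < \min \{ \delta^2, r^d, r^e \}$, and put $G_t = g_t^m$.
Then
\begin{equation}\label{e:G}
|G_t(x)| \le \delta
\quad \text{for all } (t, x) \in T \times U.
\end{equation}

\medskip
\noindent
{\bf B.}
A {\it branch} for $R_t$ is a function $f$, given on $U$ by a convergent power series over $\C_p$, such that $R_t^j \circ f$ is the identity for some $j \ge 1$.
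A branch is injective with non-vanishing derivative, so Lemma~\ref{l:distortion} applies to it.

\begin{definition}
A {\it window} is a triple of holomorphic functions
$$
\tau : V \to T,
\qquad
\Phi : V \times U \to \C_p,
\qquad
\gamma : V \to T \setminus \{ 0 \},
$$
such that for each $y \in V$ the function $\Phi_y = \Phi(y, \cdot)$ is a branch for $R_{\tau(y)}$, and
\begin{equation}\label{e:window}
\Phi_y(y) = \tau(y)^e,
\qquad
\Phi_y'(0) \approx \gamma(y)^d.
\end{equation}
The norm of $\gamma$ is constant by (H2); we call it the {\it size} of the window.
\end{definition}

Since $R_t^\ell(c_t) = t^e$, the first equation shows that for $t = \tau(y)$ the forward orbit of $c_t$ passes through $y$.

To construct a first window, put $\mu_t = g_t'(0)$, so that $|\mu_t| = |\lambda|^{-1}$.
For $(t, y) \in T \times V$, Lemma~\ref{l:distortion} gives $G_t(y) \approx \mu_t^m y \approx \mu_t^m$.
By Lemma~\ref{l:roots}, the function
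$$
f(t, y) = \mu_t^{m/e} \left( G_t(y) / \mu_t^m \right)^{1/e}
$$
is holomorphic on $T \times V$, and its norm is $|\lambda|^{-m/e} < r$.
Lemma~\ref{l:fixed} gives $\tau : V \to T$ with $\tau(y) = f(\tau(y), y)$, and hence $\tau(y)^e = G_{\tau(y)}(y)$.
So $\tau$, $\Phi_y = G_{\tau(y)}$ and $\gamma(y) = \mu_{\tau(y)}^{m/d}$ form a window.

\medskip
\noindent
{\bf C.}
The recursive step is the following.

\begin{lemma}\label{l:step}
Let $(\tau, \Phi, \gamma)$ be a window of size $s$.
There are a holomorphic function $\sigma : V \to V$ and a window $(\tau \circ \sigma, \widehat{\Phi}, \widehat{\gamma})$ of size at most $\delta s$, such that for every $t \in \tau(\sigma(V))$ the forward orbit of $c_t$ contains a point $\psi_t(w)$ with $|w| = s$.
\end{lemma}

\begin{proof}
Let $(y, x) \in V \times U$ and write $t = \tau(y)$.
By~\eqref{e:window}, Lemma~\ref{l:distortion} and~\eqref{e:G},
$$
t^e - \Phi_y(G_t(x))
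=
\Phi_y(y) - \Phi_y(G_t(x))
\approx
\gamma(y)^d \, (y - G_t(x))
\approx
\gamma(y)^d.
$$
By Lemma~\ref{l:roots}, the left side is therefore the $d$-th power of a function $W_y(x)$, holomorphic on $V \times U$ and of constant norm $s \le r$.
Put
$$
\varphi_y(x) = H_t(W_y(x)).
$$
By~\eqref{e:normal} and~\eqref{e:H} we have $R_t^{\ell + n} \circ \varphi_y = \Phi_y \circ G_t$, so $\varphi_y$ is a branch for $R_t$.
By~\eqref{e:H} we also have $|\varphi_y(x) - 1| \le |p| \delta$.
Thus $\varphi_y$ maps $U$ into $V \subset U$, and $|\varphi_y'(0)| \le \delta$ by (H1).

Let $\varphi_y^d$ be the $d$-th iterate of $\varphi_y$.
Lemma~\ref{l:fixed}, applied to $(y, x) \mapsto \varphi_y^d(x)$ on $V \times V$, gives a holomorphic function $\sigma : V \to V$ such that
\begin{equation}\label{e:sigma}
y = \varphi_y^d(x)
\quad \text{whenever } x \in V \text{ and } y = \sigma(x).
\end{equation}
For such $x$ and $y$, define
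$$
\widehat{\Phi}_x = \Phi_y \circ \varphi_y^d
\quad \text{and} \quad
\widehat{\gamma}(x) = \gamma(y) \, \varphi_y'(0).
$$
Then $\widehat{\Phi}$ and $\widehat{\gamma}$ are holomorphic, $0 < |\widehat{\gamma}| \le \delta s$, and $\widehat{\Phi}_x$ is a branch for $R_{\tau(y)}$.
By~\eqref{e:sigma} we have $\widehat{\Phi}_x(x) = \Phi_y(y) = \tau(y)^e$.
The points $\varphi_y^i(0)$ have norm at most $1$, so Lemma~\ref{l:distortion} gives
$$
\widehat{\Phi}_x'(0)
=
\Phi_y'(\varphi_y^d(0)) \prod_{i = 0}^{d - 1} \varphi_y'(\varphi_y^i(0))
\approx
\gamma(y)^d \, \varphi_y'(0)^d
=
\widehat{\gamma}(x)^d.
$$
Hence $(\tau \circ \sigma, \widehat{\Phi}, \widehat{\gamma})$ is a window.

Finally, let $t = \tau(y)$ with $y \in \sigma(V)$.
The forward orbit of $c_t$ passes through $y$.
By~\eqref{e:sigma} this point is in the image of $\varphi_y$, so $y = H_t(w)$ with $|w| = s$.
The orbit therefore contains $R_t^n(y) = \psi_t(w)$.
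\end{proof}

\medskip
\noindent
{\bf D.}
Start with the window of part~B and apply Lemma~\ref{l:step} repeatedly.
We obtain windows $(\tau_k, \Phi_k, \gamma_k)$ with $\tau_{k + 1} = \tau_k \circ \sigma_k$, whose sizes $s_k > 0$ tend to $0$.
Since $\tau_k$ and $\sigma_k$ are defined over $K$, the sets $\tau_k(V \cap K)$ form a decreasing sequence of non-empty compact subsets of $T \cap K$.
Let $t$ belong to all of them.

For every $k$, the forward orbit of $c_t$ contains a point $\psi_t(w_k)$ with $|w_k| = s_k$.
These points converge to $\psi_t(0) = c_t$, and they differ from $c_t$ because $\psi_t$ is injective.
So $c_t$ is recurrent and its forward orbit is infinite.
The change of parameter in part~A is defined over $K$ and the ball $T$ is arbitrarily small, so this proves Proposition~B.
\qed

\begin{thebibliography}{FLNW}

\bibitem[Be1]{Be1}
R.~Benedetto.
{\it $p$-adic dynamics and Sullivan's no wandering domains theorem.}
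Compositio Math. {\bf 122} (2000), 281--298.

\bibitem[Be2]{Be2}
R.~Benedetto.
{\it Examples of wandering domains in $p$-adic polynomial dynamics.}
C.~R. Acad. Sci. Paris {\bf 335} (2002), 615--620.

\bibitem[BGR]{BGR}
S.~Bosch, U.~G\"untzer, R.~Remmert.
{\it Non-Archimedean analysis.}
Springer-Verlag, Berlin, 1984.

\bibitem[FLNW]{FLNW}
S.~Fan, L.~Liao, H.~Nie, Y.~Wang.
{\it Julia sets and geometrically finite maps over finite extensions of the $p$-adic field.}
{\tt arXiv:2111.01579}.

\bibitem[Hs]{Hs}
L.-C.~Hsia.
{\it Closure of periodic points over a non-Archimedean field.}
J. London Math. Soc. {\bf 62} (2000), 685--700.

\bibitem[Ly]{Ly}
M.~Lyubich.
{\it Dynamics of quadratic polynomials, III. Parapuzzle and SBR measures.}
Ast\'erisque {\bf 261} (2000), 173--200.

\bibitem[Mc]{Mc}
C.~McMullen.
{\it The Mandelbrot set is universal.}
In: The Mandelbrot set, theme and variations, London Math. Soc. Lecture Note Ser. {\bf 274}, Cambridge Univ. Press, 2000, 1--17.

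\bibitem[R]{R}
J.~Rivera-Letelier.
{\it Wild recurrent critical points.}
J. London Math. Soc. {\bf 72} (2005), 305--326.
Numbering refers to {\tt arXiv:math/0406417}.

\bibitem[Se]{Se}
J.-P.~Serre.
{\it Lie algebras and Lie groups.}
Lecture Notes in Math. {\bf 1500}, Springer-Verlag, Berlin, 1992.

\bibitem[Su]{Su}
D.~Sullivan.
{\it Quasiconformal homeomorphisms and dynamics. I. Solution of the Fatou--Julia problem on wandering domains.}
Ann. of Math. {\bf 122} (1985), 401--418.

\end{thebibliography}

\end{document}
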